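# The semiclassical limit of the scattering cross section for arbitrary smooth compactly supported potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lakshtanov showed, under non-trapping, non-degeneracy and non-interference assumptions, that the differential cross section tends to the classical one plus a point mass in the forward direction. We find its asymptotics for every smooth compactly supported potential and almost every incident direction, outside an explicit thin set of frequencies. An additional forward term appears, and it gives a necessary and sufficient condition for Lakshtanov's formula. If the energy is regular and periodic orbits have measure zero, no frequency need be excluded when the absolute error is averaged over incident directions. For a fixed direction, we show that exceptional frequencies do occur, even if every incident ray escapes.

## 1. Introduction

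### Setting

Let $n\ge2$ and $d=n-1$, and let $\mathbb S$ be the unit sphere of $\mathbb R^n$. Let $V\in C_c^\infty(\mathbb R^n;\mathbb R)$ be supported in $B=\{|x|<R\}$. Put
$$h=1/k,\qquad P=-h^2\Delta+V-1,\qquad p=|\xi|^2+V-1 .$$
In the notation of [L], $q=-V$. For $\theta\in\mathbb S$ put $e_\theta=e^{ik\theta\cdot x}$. The scattering amplitude $f=f_{k,\theta}$ is defined by
$$P\Psi=0,\qquad \Psi(r\omega)=e_\theta(r\omega)+r^{-d/2}e^{ikr}\big(f(\omega)+o(1)\big),\quad r\to\infty .$$
The total cross section is $\sigma(k)=\int_{\mathbb S}|f|^2d\omega$.

For $y\in\theta^\perp$, the *ray* $x(t,y)$ solves $\dot x=2\xi$, $\dot\xi=-\nabla V$, and equals $y+2t\theta$ for $t\ll0$. Let $T=T_\theta$ be the compact set of $y$ whose ray stays bounded as $t\to+\infty$. For $y\notin T$ and large $t$,
$$x(t,y)=Z(y)+2tJ(y),$$
where $Z$ and $J$ are smooth and $J(y)\in\mathbb S$. Let $\mathcal I$ be the projection of $\{V\ne0\}$ to $\theta^\perp$. Its measure $|\mathcal I|$ is the classical total cross section. We call $V$ *non-trapping* if every trajectory in $\{p=0\}$ escapes to infinity.

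### Previous results

The main theorem of Lakshtanov [L] states that, for $\varphi\in C(\mathbb S)$,
$$\int_{\mathbb S}\varphi|f|^2d\omega\longrightarrow\int_{\mathcal I}\varphi(J(y))\,dy+|\mathcal I|\,\varphi(\theta).\tag{1}$$
It assumes that all incident rays escape, and its proof uses Vainberg's non-trapping asymptotics [V]. It also assumes that $J$ is non-degenerate almost everywhere on $\overline{\mathcal I}$ and at every interior forward ray, and it imposes a condition on differences of phases.

The strongest related results I know are the following.

* Robert and Tamura [RT1, RT2] treat the total cross section, and the amplitude in regular directions, at non-trapping energies.
* Yajima [Y] and Michel [M1] obtain asymptotics after integration over the energy.
* At a fixed trapping energy, Michel [M2] obtains the amplitude in regular directions. He assumes that all incident rays escape and that resonances stay at polynomial distance from the real axis.
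* Alexandrova [A] needs no non-degeneracy. Assuming a polynomial resolvent bound, she shows that the amplitude defines a Fourier integral operator near non-trapped rays. Ingremeau [I] gives a version for Gaussian states in the non-trapping case.
* Lafontaine, Spence and Wunsch [LSW] prove polynomial resolvent bounds for most frequencies. Their framework covers our equation when $V<1$.
* Breit–Wigner behaviour near shape resonances is studied in [GMR, NP]. An oscillating cross section for a particular polyhedral obstacle is found in [LSV].

### New results

Let $F_0=\{y\notin T:J(y)=\theta\}$ and $F=F_0\cap\mathcal I$. Let $Y(y)$ be the projection of $Z(y)$ to $\theta^\perp$. For $y\in F_0$ define the excess action and the number of focal points by
$$W(y)=\int_{\mathbb R}(\xi-\theta)\cdot\dot x\,dt,\qquad \nu(y)=\sum_t\dim\ker D_{(t,y)}x(t,y).$$
Set
$$A(k)=\int_F|\det DY(y)|^{1/2}\,e^{ikW(y)-i\pi\nu(y)/2}\,dy .$$
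Lemma 5 shows that this is well defined.

Let $\Sigma$ be the set of $\kappa>0$ for which $-\Delta v=\kappa^2(1-V)v$ has a nonzero solution in $H^1_0(\{|x|<R+1\})$. Define
$$\mathcal E_N=\{k\ge1:\operatorname{dist}(k,\Sigma)<k^{-N}\}.$$
This set does not depend on $\theta$.

**Theorem 1.** *Let $V\in C_c^\infty(\mathbb R^n;\mathbb R)$ be arbitrary and let $N>n$. Then $|\mathcal E_N\cap[K,\infty)|=O(K^{n-N})$, and $|T_\theta|=0$ for almost every $\theta$. For every $\theta$ with $|T_\theta|=0$ and every $\varphi\in C(\mathbb S)$,*
$$\int_{\mathbb S}\varphi|f|^2d\omega=\int_{\mathcal I}\varphi(J(y))\,dy+\big(|\mathcal I|-2\operatorname{Re}A(k)\big)\varphi(\theta)+\operatorname{Err}_\varphi(k,\theta),\tag{2}$$
*where $\operatorname{Err}_\varphi\to0$ as $k\to\infty$ outside $\mathcal E_N$.*

*If $T_\theta=\emptyset$, $\varphi$ is smooth and $\varphi(\theta)=0$, then $\operatorname{Err}_\varphi=O(1/k)$ outside $\mathcal E_N$. If the cut-off resolvent of $P$ is polynomially bounded in $k$, in particular if $V$ is non-trapping, no frequencies need be excluded.*

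The rate $O(1/k)$ applies to the transport cross section, for which $\varphi=1-\omega\cdot\theta$.

**Corollary 2.** *Fix $\theta$.*

1. *If $|T|=0$, then (1) holds outside $\mathcal E_N$ for all $\varphi$ if and only if $\operatorname{Re}A(k)\to0$. This is the case if $|F|=0$, and in particular if $J$ is non-degenerate almost everywhere on $\mathcal I$.*
2. *Among the smooth potentials supported in a given closed ball, those with $|T|=|F|=0$ form a residual set.*
3. *There are non-trapping potentials for which $\sigma(k)$ has no limit.*

**Theorem 3.** *Suppose that $1$ is a regular value of $V$ and that the periodic points in $\{p=0\}$ have Liouville measure zero. Then for every $\varphi\in C(\mathbb S)$,*
$$\int_{\mathbb S}|\operatorname{Err}_\varphi(k,\theta)|\,d\theta\to0$$
*as $k\to\infty$ through all real values.*

Here the trapped set may have positive measure, and nothing is assumed about resonances or the resolvent.

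**Theorem 4.** *For every $n\ge2$ there are $0\le V\in C_c^\infty(\mathbb R^n)$ and $\theta\in\mathbb S$ such that every ray from every direction escapes, $F=\emptyset$, and*
$$\limsup_{k\to\infty}\big|\sigma(k)-2|\mathcal I|\big|>0 .$$

For this potential, (1) holds outside $\mathcal E_N$ and fails along a sequence. So the exceptional set in Theorem 1 cannot be removed.

To my knowledge these statements are new. Under a polynomial resolvent bound, the transport of mass along escaping rays (Proposition 9(i) below) is a form of the result of [A]. The idea of discarding a thin set of frequencies is taken from [LSW]. Directions with $|T_\theta|>0$ are not treated.

We use the standard semiclassical calculus, including elliptic estimates and Egorov's theorem [Z]. Unmarked norms and vector-valued remainders are in $L^2$, and $\langle u,v\rangle=\int u\bar v$. We write $x=y+z\theta$ with $y\in\theta^\perp$.

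## 2. The rays

**Lemma 5.**

(a) *$|T_\theta|=0$ for almost every $\theta$.*

(b) *$Y$ is injective on $F_0$, and $DJ=0$ almost everywhere on $F_0$. At every point of $F_0$ where $DJ=0$, we have $\det DY\ne0$ and $\nu<\infty$.*

(c) *Almost every $y\notin\mathcal I$ lies in $F_0$ and has $Y=y$, $DY=I$, $W=0$ and $\nu=0$.*

*Proof.* (a) This is the usual recurrence argument. The set $\{p=0\}$ with its equilibria removed is an invariant manifold with an invariant Liouville measure $L$. Its subset $\{\xi=0\}$ is null. Its part over a ball $B'$ has measure
$$\tfrac12|\mathbb S|\int_{B'\cap\{V<1\}}(1-V)^{(n-2)/2}dx<\infty .$$
The set $\{(y+z\theta,\theta):\theta\in\mathbb S,\ y\in T_\theta,\ -R-1<z<-R\}$ has measure $\frac12\int|T_\theta|\,d\theta$. Its images under the flow at times $0,1,2,\dots$ are disjoint and lie over a fixed ball. Hence it is null.

(b) Two rays with the same outgoing line coincide, so $Y$ is injective on $F_0$. At density points of $F_0$ we have $DJ=0$.

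Suppose that $y\in F_0$ and $DJ(y)=0$. The map $(t,y)\mapsto(x,\xi)$ is an immersion, because it is one for $t\ll0$ and the flow consists of diffeomorphisms. After the ray leaves $B$, the differential of $\xi$ vanishes, so $D_{(t,y)}x$ is invertible. Its determinant has modulus $2|\det DY|$. Thus $\det DY\neq0$, and all focal times lie in a bounded interval. Focal times are isolated because $p$ is strictly convex in $\xi$, so $\nu<\infty$.

(c) If $y$ is a density point of $\theta^\perp\setminus\mathcal I$, every point of $y+\mathbb R\theta$ is a density point of $\{V=0\}$. So $V$ vanishes to infinite order on this line. The ray and its linearisation are therefore free. ∎

By (b), the area formula and the Cauchy–Schwarz inequality,
$$\int_{F_0}|\beta(y)|\,|\gamma(Y(y))|\,|\det DY|^{1/2}dy\le\|\beta\|\,\|\gamma\|\qquad(\beta,\gamma\in L^2(\theta^\perp)).\tag{3}$$
Since $|y|,|Y(y)|\le R$ on $F$, the function $A$ is bounded uniformly in $k$ and $\theta$.

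## 3. Long-lived waves

We recall standard facts of stationary scattering theory [Ya]. Let $\mathcal R_\pm=(-h^2\Delta-1\mp i0)^{-1}$ and
$$\mathcal Hg(x)=(2\pi h)^{-d/2}\int_{\mathbb S}e^{ikx\cdot\omega}g(\omega)\,d\omega .$$
When $x$ is restricted to a fixed compact set, $\mathcal H$ and $\mathcal H^*$ are $O(1)$ and $\mathcal R_\pm$ are $O(1/h)$ as operators between $L^2$ spaces. Also $\mathcal R_+-\mathcal R_-=\frac i{2h}\mathcal H\mathcal H^*$.

For $g\in L^2(\mathbb S)$, let $\Psi_g$ be the solution of $P\Psi_g=0$ for which $\Psi_g-\mathcal Hg$ satisfies the outgoing radiation condition. The scattering matrix
$$Sg=g-\tfrac i{2h}\mathcal H^*V\Psi_g$$
is unitary, and
$$\Psi_g=\mathcal Hg-\mathcal R_+V\Psi_g=\mathcal HSg-\mathcal R_-V\Psi_g.\tag{4}$$
The function $\tilde f_\theta(\omega)=e^{i\pi d/4}f_{k,\theta}(\omega)$ is the smooth kernel of $(2\pi h)^{d/2}(S-1)$.

Unitarity gives the first identity below. Letting $g'$ tend to $(2\pi h)^{d/2}\delta_\theta$ gives the second:
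$$\langle(S-1)g',Sg\rangle=-\tfrac i{2h}\langle\mathcal Hg',V\Psi_g\rangle,\qquad \langle\tilde f_\theta,Sg\rangle=-\tfrac i{2h}\langle e_\theta,V\Psi_g\rangle.\tag{5}$$

Let $u$ be a family that is bounded in $L^2$ and supported in a fixed compact set. Call it an *incoming packet* if $u=\operatorname{Op}(a)u+O(h^\infty)$ for some $a\in C_c^\infty(\{|x|>R,\ x\cdot\xi<0\})$. Define *outgoing packets* in the same way with $x\cdot\xi>0$.

**Lemma 6.**

(a) *For $v\in L^2(B)$ and an incoming packet $u$, we have $\langle u,\mathcal R_+v\rangle=O(h^\infty)\|v\|$. The same holds for $\mathcal R_-$ and outgoing packets.*

(b) *For compact $K\subset\{|x|>R\}$,*
$$\|\Psi_g\|_{L^2(K)}\le C\|g\|+O(h^\infty)\|\Psi_g\|_{L^2(B)}.$$

*Proof.* Let $\chi\in C_c^\infty(\{|x|>R\})$. By the Hankel asymptotics, the kernel of $\chi\mathcal R_\pm1_B$ is $h^{-(n+1)/2}e^{\pm ik|x-x'|}b_\pm(x,x';h)$, and all $x$-derivatives of $b_\pm$ are bounded. The points $(x,\pm\nabla_x|x-x'|)$ with $x\in\operatorname{supp}\chi$ and $x'\in\overline B$ form a compact set $\Gamma_\pm\subset\{\pm x\cdot\xi>0\}$. Non-stationary phase gives
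$$\operatorname{Op}(a_\pm)\chi\mathcal R_\pm1_B=O(h^\infty)$$
whenever $a_\pm$ is bounded with all derivatives and vanishes near $\Gamma_\pm$. This proves (a).

For (b), take $\chi=1$ on $K$ and choose such symbols with $a_++a_-=1$. By (4),
$$\chi\Psi_g=\operatorname{Op}(a_+)\chi\mathcal Hg+\operatorname{Op}(a_-)\chi\mathcal HSg+O(h^\infty)\|\Psi_g\|_{L^2(B)}.\qquad∎$$

Fix $M\ge2$. The quadratic form $g\mapsto\|\Psi_g\|^2_{L^2(B)}$ defines a compact nonnegative operator on $L^2(\mathbb S)$. Let $\Pi=\Pi_{k,M}$ be its spectral projection for $(k^{2M},\infty)$.

For unit vectors $g\in\ker\Pi$, (4) shows that $\Psi_g$ is polynomially bounded on each compact set. If the cut-off resolvent is polynomially bounded, then $\Pi=0$ for some $M$ and all large $k$. For non-trapping $V$ the cut-off resolvent is $O(1/h)$ [RT1].

**Lemma 7.**

(a) *For $N>n$ we have $|\mathcal E_N\cap[K,\infty)|=O(K^{n-N})$. If $M=N+3$, then $\Pi=0$ for large $k\notin\mathcal E_N$.*

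(b) *Under the hypotheses of Theorem 3, $\operatorname{rank}\Pi=o(h^{-d})$ as $k\to\infty$.*

*Proof.* Take $\chi\in C_c^\infty(\{|x|<R+1\})$ equal to $1$ near $\overline B$. The space $\mathcal V=\{\chi\Psi_g:g\in\operatorname{Ran}\Pi\}$ has dimension $\operatorname{rank}\Pi$. Since $P\chi\Psi_g=[-h^2\Delta,\chi]\Psi_g$, Lemma 6(b) and the interior estimate for $h\nabla\Psi_g$ give
$$\|Pv\|\le Ch^{M+1}\|v\|\qquad(v\in\mathcal V).\tag{6}$$

(a) Let $\Delta_D$ be the Dirichlet Laplacian of $\{|x|<R+1\}$. The operator $\mathcal K=(-\Delta_D)^{-1}(1-V)$ is compact and self-adjoint on $H^1_0$ with the norm $\|\nabla v\|$, whatever the sign of $1-V$. Its positive eigenvalues are the numbers $\kappa^{-2}$, $\kappa\in\Sigma$. Min–max comparison with a multiple of $(-\Delta_D)^{-1}$ gives $\#(\Sigma\cap[0,K])=O(K^n)$. Summing over dyadic intervals gives the measure bound.

Suppose that $0\ne v\in\mathcal V$. Since $(h^2-\mathcal K)v=(-\Delta_D)^{-1}Pv$, estimate (6) puts $h^2$ within $Ch^{M+1}$ of the spectrum of $\mathcal K$. Hence $\operatorname{dist}(k,\Sigma)\le Ck^{2-M}$, which is less than $k^{-N}$ for large $k$.

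(b) We adapt the argument of Duistermaat and Guillemin [DG]. We use the local trace formula [DS, Chs. 10–11]. Since $dp\ne0$ on $\{p=0\}$, there is $t_0\in(0,1]$ such that
$$\operatorname{tr}\big(\operatorname{Op}(a)\varrho(P/h)\operatorname{Op}(a)^*\big)=(2\pi)^{-n}h^{-d}\Big(\int_{\mathbb R}\varrho\cdot\int_{p=0}|a|^2dL+o(1)\Big)\tag{7}$$
for compactly supported symbols $a$ over $\{|x|<R+2\}$ and $\hat\varrho\in C_c^\infty(-t_0,t_0)$.

Fix $\tau>1$. Call $a$ *non-returning* if the flow moves $\operatorname{supp}a$ off itself for all $t_0/2\le|t|\le\tau$. By Egorov's theorem these times contribute $O(h^\infty)$ to the trace. So for non-returning $a$, (7) holds for all $\hat\varrho\in C_c^\infty(-\tau,\tau)$.

In $K_1=\{p=0,\ |x|\le R+1\}$, the points having a period in $[t_0/2,\tau]$ form a compact null set. We can therefore choose real symbols $a_0,\dots,a_m$ as in (7) such that

* $\sum a_j^2\le1$, with equality near $K_1$;
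* $\int a_0^2\,dL\le1/\tau$;
* $a_1,\dots,a_m$ are non-returning.

Take a real Schwartz function $\rho$ with $\rho(0)=1$ and $\operatorname{supp}\hat\rho\subset(-t_0/2,t_0/2)$. Put $\tau_0=1$ and $\tau_j=\tau$ for $j\ge1$.

For $v\in\mathcal V$ and small $h$, (6) and ellipticity give $\|v\|^2\le2\sum\|\operatorname{Op}(a_j)v\|^2$. By (6) and the spectral theorem, $\|v-\rho(\tau_jP/h)v\|=O(h)\|v\|$. Hence
$$\|v\|^2\le8\sum_j\|\operatorname{Op}(a_j)\rho(\tau_jP/h)v\|^2 .$$
Sum over an orthonormal basis of $\mathcal V$ and apply (7) with $\varrho(s)=\rho(\tau_js)^2$. This gives $\limsup h^d\dim\mathcal V\le C/\tau$, with $C$ independent of $\tau$. Let $\tau\to\infty$. ∎

## 4. Proofs of Theorems 1 and 3

### Beams

For $\beta\in L^2(\theta^\perp)$ define
$$G\beta(\omega)=(2\pi h)^{-d/2}\,\hat\beta(k\omega')\,(\omega\cdot\theta)_+^{1/2},$$
where $\omega'$ is the projection of $\omega$ to $\theta^\perp$. Plancherel's theorem gives $\|G\beta\|\le\|\beta\|$. For $\beta,\gamma\in C_c^\infty$ and smooth $\varphi$,
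$$\langle G\beta,G\gamma\rangle=\langle\beta,\gamma\rangle+O(h^\infty),\qquad\varphi\,G\beta=\varphi(\theta)G\beta+O(h).\tag{8}$$
By density, both relations hold with error $o(1)$ for $\beta,\gamma\in L^2$ and continuous $\varphi$.

For $\beta\in C_c^\infty$,
$$\mathcal HG\beta=(2\pi)^{-d}\int_{|\eta|<k}e^{iy\cdot\eta+ikz\sqrt{1-h^2|\eta|^2}}\,(1-h^2|\eta|^2)^{-1/4}\,\hat\beta(\eta)\,d\eta .$$
Taylor expansion in $h$ gives, locally uniformly,
$$\mathcal HG\beta=e_\theta\,\big(\beta(y)+O(h)\big).\tag{9}$$
All further terms of the expansion contain derivatives of $\beta$. So the error is $O(h^\infty)$ where $\beta$ is locally constant.

Fix a real radial $\beta_0\in C_c^\infty$ equal to $1$ on $\{|y|\le R+1\}$. Then $\mathcal HG\beta_0=e_\theta+O(h^\infty)$ on $B$. Apply (5) with $g'=G\beta_0$ and $g\in\ker\Pi$. Uniformly in $\theta$, we get
$$(1-\Pi)S^*\big(\tilde f_\theta-(S-1)G\beta_0\big)=O(h^\infty).\tag{10}$$

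Fix $\alpha\in C_c^\infty(-R-2,-R-1)$ with $\int\alpha=1$. For $\beta\in C_c^\infty$, the function $u_\beta=\beta(y)\alpha(z)e^{ikz}$ is an incoming packet, and
$$\mathcal H^*u_\beta=(2\pi h)^{-d/2}\hat\beta(k\omega')\,\hat\alpha\big(k(\omega\cdot\theta-1)\big)=G\beta+O(h).\tag{11}$$

Now let $\beta\in C_c^\infty(\theta^\perp\setminus T)$. Choose $t$ so large that all trajectories starting in $\operatorname{supp}u_\beta\times\{\theta\}$ lie in $\{|x|>R,\ x\cdot\xi>0\}$ at time $t$. Choose a real $\chi\in C_c^\infty$ equal to $1$ near these trajectories for times in $[0,t]$. Put
$$U(s)=e^{-isP/h},\qquad\mathcal U\beta=\mathcal H^*\chi U(t)u_\beta .$$

**Lemma 8.** *We have $\|SG\beta-\mathcal U\beta\|\le2\|\Pi G\beta\|+o(1)$. For frequencies with $\Pi=0$, the left side is $O(h)$.*

*Proof.* Let $g\in\ker\Pi$ be a unit vector. By Egorov's theorem, $[P,\chi]U(s)u_\beta=O(h^\infty)$ for $0\le s\le t$, and $\chi U(t)u_\beta$ is an outgoing packet. Since $P\Psi_g=0$ and $\Psi_g$ is polynomially bounded,
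$$\frac d{ds}\langle\chi U(s)u_\beta,\Psi_g\rangle=\frac ih\langle[P,\chi]U(s)u_\beta,\Psi_g\rangle=O(h^\infty).$$
Use the first formula in (4) at $s=0$ and the second at $s=t$. Lemma 6(a) gives $\langle\mathcal H^*u_\beta,g\rangle=\langle\mathcal U\beta,Sg\rangle+O(h^\infty)$. With (11), this shows
$$(1-\Pi)(G\beta-S^*\mathcal U\beta)=O(h),\tag{12}$$
which proves the second assertion.

We claim that $\|\mathcal U\beta\|\to\|\beta\|$ through all frequencies. By (8), (12) and Lemma 7(a), this holds outside $\mathcal E_N$ for every $N>n$. Duhamel's formula gives $\|\partial_k\mathcal U\beta\|\le Ck^{C_0}$ for some $C_0$. Every large $k$ is within $O(k^{n-N})$ of a point outside $\mathcal E_N$. Taking $N>n+C_0$ proves the claim.

Thus the norms of $G\beta$ and $S^*\mathcal U\beta$ have the same limit. By (12), $\|\Pi S^*\mathcal U\beta\|=\|\Pi G\beta\|+o(1)$, and the first assertion follows. ∎

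Call a sequence $k\to\infty$ *good for $\theta$* if, for some fixed $M$,
$$\Pi S^*\tilde f_\theta\to0,\qquad \Pi G\beta\to0,\qquad\Pi S^*G\beta\to0\qquad\text{for all }\beta\in L^2(\theta^\perp).$$

**Proposition 9.** *Let $|T|=0$, $\beta,\gamma\in L^2(\theta^\perp)$ and $\varphi\in C(\mathbb S)$. Along a good sequence:*

(i) $\varphi\,SG\beta=SG\big((\varphi\circ J)\beta\big)+o(1)$;

(ii) $\displaystyle\langle SG\beta,G\gamma\rangle=\int_{F_0}\beta(y)\,\overline{\gamma(Y(y))}\,|\det DY|^{1/2}e^{ikW-i\pi\nu/2}\,dy+o(1)$;

(iii) $\tilde f_\theta=(S-1)G\beta_0+o(1)$.

*Proof.* Part (iii) follows from (10) and the definition of a good sequence.

(i) By density we may take $\varphi$ smooth and $\beta\in C_c^\infty(\theta^\perp\setminus T)$. Extend $\varphi$ to an element of $C_c^\infty(\mathbb R^n)$. Then
$$\varphi\,\mathcal U\beta=\mathcal H^*\varphi(hD)\chi U(t)u_\beta .$$
The function $\varphi(hD)\chi U(t)u_\beta$ is $O(h^\infty)$ in $L^1$ away from $\operatorname{supp}\chi$. The trajectory from $(y+z\theta,\theta)$ has momentum $J(y)$ at time $t$. So by Egorov's theorem this function equals $\chi U(t)u_{(\varphi\circ J)\beta}+O(h)$. Hence
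$$\varphi\,\mathcal U\beta=\mathcal U\big((\varphi\circ J)\beta\big)+O(h),\tag{13}$$
and Lemma 8 gives (i).

(ii) By (3), both forms are uniformly bounded on $L^2\times L^2$. By density, Lemma 5(b) and a partition of unity, we may take $\beta,\gamma\in C_c^\infty$, with $\beta$ supported in a sufficiently small neighbourhood of a point $y_0\notin T$ of one of the following two kinds.

*Case 1: $J(y_0)\ne\theta$.* Choose $\varphi$ with $\varphi(\theta)=0$ and $\varphi\circ J=1$ on $\operatorname{supp}\beta$. By (i) and (8), $\langle SG\beta,G\gamma\rangle\to0$. The integral in (ii) vanishes.

*Case 2: $J(y_0)=\theta$ and $DJ(y_0)=0$.* The position at time $t$ of the trajectory from $(y+z\theta,\theta)$ is
$$X(y,z)=Z(y)+(2t+z)J(y).$$
On the segment $\{y_0\}\times[-R-2,-R-1]$, this map is injective and has Jacobian $\det DY(y_0)\ne0$. So it is a diffeomorphism on a connected neighbourhood of the segment, which we may assume contains $\operatorname{supp}u_\beta$.

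Maslov's formula at non-focal points [MF, §12] now applies. Up to $O(h)$ in $L^2$, $U(t)u_\beta$ is the function supported in $X(\operatorname{supp}u_\beta)$ whose value at $X(y,z)$ is
$$\beta(y)\alpha(z)\,|\det DX|^{-1/2}\exp\Big(ik\Big(z+\int_0^t\xi\cdot\dot x\,ds\Big)-\frac{i\pi\nu_0}2\Big).$$
Here $\nu_0$ is the number of focal points up to time $t$, counted with multiplicity. It is constant on the neighbourhood.

Let $X'$ be the projection of $X$ to $\theta^\perp$, and put $\Theta=\int_0^t(\xi-\theta)\cdot\dot x\,ds$. By (9),
$$\langle\mathcal U\beta,G\gamma\rangle=\iint\beta(y)\alpha(z)\,\overline{\gamma(X')}\,|\det DX|^{1/2}e^{ik\Theta-i\pi\nu_0/2}\,dy\,dz+O(h).$$
The first variation formula gives $d\Theta=(J-\theta)\cdot dX$. So $d\Theta\ne0$ when $y\notin F_0$. On that set $\Theta$ pushes integrable densities forward to integrable densities. By the Riemann–Lebesgue lemma, its contribution tends to zero.

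For almost every $y\in F_0\cap\operatorname{supp}\beta$ we have $X'=Y(y)$, $\det DX=\det DY(y)$, $\Theta=W(y)$ and $\nu_0=\nu(y)$. Integrating in $z$ and using Lemma 8 proves (ii). ∎

### Proof of Theorem 1

The two measure statements are Lemmas 7(a) and 5(a). Along a good sequence, Proposition 9(iii) and (8) give
$$\int\varphi|f|^2=\langle\varphi SG\beta_0,SG\beta_0\rangle+\varphi(\theta)\Big(\|\beta_0\|^2-2\operatorname{Re}\langle SG\beta_0,G\beta_0\rangle\Big)+o(1).$$
Put $b_0=\int_{\theta^\perp\setminus\mathcal I}\beta_0^2$, so that $\|\beta_0\|^2=|\mathcal I|+b_0$. By Proposition 9(i), unitarity and Lemma 5(c),
$$\langle\varphi SG\beta_0,SG\beta_0\rangle=\int_{\mathcal I}\varphi\circ J\,dy+b_0\,\varphi(\theta)+o(1).$$
By Proposition 9(ii) and Lemma 5(c),
$$\langle SG\beta_0,G\beta_0\rangle=A(k)+b_0+o(1).$$
The terms containing $b_0$ cancel. Therefore $\operatorname{Err}_\varphi\to0$ along every good sequence.

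By Lemma 7(a), every sequence outside $\mathcal E_N$ has $\Pi=0$ eventually, so it is good. Under a polynomial resolvent bound this is true of every sequence.

Finally, let $T=\emptyset$ and $\Pi=0$, and let $\varphi$ be smooth with $\varphi(\theta)=0$. Then Lemma 8 and (13) apply directly to $\beta_0$. With (8) and (10) they give
$$\int\varphi|f|^2=\big\langle G((\varphi\circ J)\beta_0),G\beta_0\big\rangle+O(h)=\int_{\mathcal I}\varphi\circ J\,dy+O(h).\qquad∎$$

### Proof of Theorem 3

Take $M=2$. Identify each $\theta^\perp$ isometrically with $\mathbb R^d$, measurably in $\theta$, and write $G_\theta$ for $G$. If $K(\omega,\theta)$ is the kernel of an operator of norm $O(h^{d/2})$ on $L^2(\mathbb S)$, Lemma 7(b) gives
$$\int_{\mathbb S}\|\Pi K(\cdot,\theta)\|^2d\theta=\|\Pi K\|_{\rm HS}^2\le Ch^d\operatorname{rank}\Pi\to0.\tag{14}$$
This applies to $S^*\tilde f_\theta$, which is the kernel of $(2\pi h)^{d/2}(1-S^*)$. For $\beta\in C_c^\infty$ it also applies to $G_\theta\beta$ and $S^*G_\theta\beta$, by Schur's test and the bound
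$$|G_\theta\beta(\omega)|\le Ch^{-d/2}(1+k|\omega-\theta|)^{-d-1}.$$

Use a countable $L^2$-dense set of such $\beta$ and a diagonal argument. Every sequence $k\to\infty$ then has a subsequence that is good for almost every $\theta$. Along this subsequence $\operatorname{Err}_\varphi\to0$ almost everywhere, by Lemma 5(a) and the preceding proof.

By (10) and (3), $|\operatorname{Err}_\varphi|\le C(1+\|\Pi S^*\tilde f_\theta\|^2)$. By (14) the right side is uniformly integrable. So the subsequence converges to zero in $L^1(d\theta)$. Since the original sequence was arbitrary, the theorem follows. ∎

## 5. Proof of Corollary 2

**Part 1.** By (3), $A$ is the Fourier transform of a finite measure, so it is uniformly continuous. Since $|\mathcal E_N\cap[K,\infty)|\to0$, convergence of $\operatorname{Re}A$ to zero outside $\mathcal E_N$ is equivalent to unrestricted convergence. Now apply Theorem 1. The last assertion follows from Lemma 5(b).

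**Part 2.** We may assume that the ball is the unit ball. Let $D(V)$ be the set of $|y|\le1$ with $y\in T\cup F_0$. Escape with $J\ne\theta$ is an open condition on $(V,y)$. By Fatou's lemma, $V\mapsto|D(V)|$ is therefore upper semicontinuous. It suffices to prove that each open set $\{V:|D(V)|<\delta\}$ is dense.

After a small dilation, $V$ is supported in $\{|x|<\rho\}$, with $\rho<1$ so close to $1$ that $|\{\rho\le|y|\le1\}|<\delta$. After a small rotation, Lemma 5(a) gives $|T|=0$.

Choose $V_1\in C_c^\infty(\{z>0,\ \rho<|x|<1\})$ such that $a(y)=\int V_1\,dz$ has nonzero gradient for $0<|y|<\rho$. For example, multiply a suitable radial bump $a(y)$ by a narrow bump in $z-(\rho_1^2-|y|^2)^{1/2}$, where $\rho<\rho_1<1$.

A ray with $y\in F_0$ and $|y|<\rho$ meets $\operatorname{supp}V_1$ only on its outgoing line, and it has $|Y(y)|<\rho$. For the potential $V+\varepsilon V_1$ we get
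$$\partial_\varepsilon J(y)|_{\varepsilon=0}=-\tfrac12\nabla a(Y(y)).$$
By injectivity of $Y$, this vanishes for at most one such $y$. Rays that already escape with $J\ne\theta$ continue to do so for small $\varepsilon$. Hence almost every $|y|<\rho$ lies outside $D(V+\varepsilon V_1)$ for all sufficiently small $\varepsilon>0$. Dominated convergence gives $|D(V+\varepsilon V_1)|<\delta$ for small $\varepsilon>0$.

**Part 3.** Take $V=\varepsilon c(|y|)v(z)$ with $0\le v\in C_c^\infty$ and $v\not\equiv0$. Let $c=1$ on $[0,1]$, $c'<0$ on $(1,2)$, and $c=0$ on $[2,\infty)$. For small $\varepsilon>0$ we have $\frac d{dt}(x\cdot\xi)\ge1$ on $\{p=0\}$, so $V$ is non-trapping.

Rays with $1<|y|<2$ are deflected outwards, so $F=\{|y|\le1\}$. On $F$ we have $Y=y$, $\nu=0$ and $W=W_0:=\int(\sqrt{1-\varepsilon v}-1)\,dz<0$. Theorem 1 gives
$$\sigma(k)=2|\mathcal I|-2|F|\cos(kW_0)+o(1).\qquad∎$$

## 6. Proof of Theorem 4

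We place a double barrier inside a waveguide with a flat bottom. The lowest mode of the guide has overlap of order one with the plane wave, so a single resonance changes $\sigma$ at leading order. The comparison with a filled well and an interior operator is standard for shape resonances; see [NP].

In this section $\theta$ is the last coordinate vector, $R=10$, and $(u,v)=\int uv$. Cutoffs take values in $[0,1]$. They are radial in $y$, even in $z$, and nonincreasing in $|y|$ and $|z|$.

### Step 1. The potentials

Choose smooth nonnegative functions as follows.

* $v_0(z)$ is even, equals $2$ for $|z|\le2$, and vanishes for $|z|\ge6$. It has $v_0'<0$ on $(2,6)$ and $v_0(3)=\frac12$.
* $b(z)$ is a cutoff equal to $1$ for $|z|\le5$ and to $0$ for $|z|\ge6$.
* $w(y)$ is radial, vanishes exactly for $|y|\le1$, and equals a constant $\Lambda\ge3$ for $|y|\ge2$. We fix $\Lambda$ in Step 2.
* $c(y)$ is a cutoff equal to $1$ for $|y|\le6$ and to $0$ for $|y|\ge7$, with negative radial derivative in between.

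Set
$$V_0=c(y)\big(v_0(z)+b(z)w(y)\big).$$

*The potential $V_0$ is non-trapping.* Along trajectories,
$$\tfrac d{dt}(z\xi_z)=2\xi_z^2-z\partial_zV_0\ge0 .$$
So on the $\omega$-limit set of a bounded trajectory, $\xi_z=0$ and $z\partial_zV_0=0$. A trajectory in this set has constant $z$. If $|z|>2$, it lies in $\{V_0=0\}$ and is a straight line, which is impossible. If $|z|\le2$, then $V_0\le1$ forces $|y|>6$, and
$$\tfrac d{dt}(y\cdot\xi_y)=2|\xi_y|^2-y\cdot\nabla_yV_0>0$$
on the compact closure of the trajectory. This is also impossible.

*For $V_0$ we have $\mathcal I=\{|y|<7\}$ and $F=\emptyset$.* In $\{|y|\ge2\}$ the quantity $y\cdot\xi_y$ is nondecreasing. So a ray that ever has $|y|\ge2$ and $y\cdot\xi_y>0$ has $J\ne\theta$. Rays starting with $6<|y|<7$ acquire this property on entering $\{V_0>0\}$. A forward ray starting with $|y|\le6$ would have to cross $z=0$ at $|y|>6$, so it would acquire the property too.

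Let $m=m_1(y)m_2(z)$ be a product of cutoffs, equal to $1$ on $\{|y|\le5,\ |z|\le\frac12\}$ and supported in $\{|y|<6,\ |z|<1\}$. For $(\Omega,s)\in\mathcal O=(4,5)\times(0,\frac12)$ put
$$V=V_0+m\,(\Omega^2z^2+s-2),\qquad v=v_0+m_2\,(\Omega^2z^2+s-2).$$
Then $V\ge0$. Since $V_0\ge2$ on $\operatorname{supp}m$, the potentials $V$ and $V_0$ have the same rays from every direction. They also have the same $\mathcal I$. On $\{|y|\le5,\ |z|\le5\}$ and on $\{|y|\le1\}$ we have $V=w(y)+v(z)$.

Theorem 1 gives $\sigma_{V_0}(k)\to2|\mathcal I|$. We prove the following.

**Claim.** *There is $\delta>0$ with this property: for every closed rectangle in $\mathcal O$ with nonempty interior, and every sufficiently large $k$, some $(\Omega,s)$ in the rectangle satisfies $|\sigma_V(k)-\sigma_{V_0}(k)|>\delta$.*

At fixed $k$, $\sigma_V(k)$ is continuous in $(\Omega,s)$. By the claim, the parameters for which the inequality holds for some $k>K$ form an open dense set, for each $K$. Baire's theorem then proves Theorem 4.

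Let $P_0$, $\mathcal R_0$ and $\Psi^0_\omega$ denote the operator, the outgoing resolvent and the plane-wave solutions for $V_0$. By non-trapping, $\mathcal R_0=O(1/h)$ on compact sets. Writing
$$\Psi^0_\omega=(1-\tilde\chi)e_\omega+\mathcal R_0[-h^2\Delta,\tilde\chi]e_\omega,$$
with $\tilde\chi\in C_c^\infty$ equal to $1$ on $B$, shows that $\Psi^0_\omega$ is bounded in $L^2_{\rm loc}$. All constants below are uniform in $(\Omega,s)$.

### Step 2. A guided wave

Let $\epsilon_0<\epsilon_1\le\cdots$ be the eigenvalues of $-h^2\Delta_y+w$ that are at most $2$. There are $O(h^{-d})$ of them. Let $\phi>0$ be the normalised ground state.

The forms of $-\Delta+h^{-2}w$ increase to the Dirichlet form of the unit ball. By min–max and Rellich compactness, $h^{-2}\epsilon_0$ and $h^{-2}\epsilon_1$ tend to the first two Dirichlet eigenvalues, and $\phi$ tends in $L^2$ to the Dirichlet ground state $\phi_D$. In particular $\epsilon_0=O(h^2)$, and $\epsilon_1-\epsilon_0$ is at least a positive multiple of $h^2$.

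For large $k$ we can choose $\Omega$ in the given interval so that
$$|\epsilon_j-\epsilon_0-2h\Omega l|\ge h^{d+3}\qquad(j\ge1,\ l\in\mathbb Z).\tag{15}$$
For $l\le0$ this follows from the gap. For $l\ge1$, there are $O(h^{-d-1})$ relevant pairs $(j,l)$, and each excludes an interval of length at most $h^{d+2}$.

Put $E=1-\epsilon_0$. Let $\psi$ be a real even solution of $-h^2\psi''+v\psi=E\psi$, normalised by
$$\psi=\cos\big(k\sqrt E\,|z|+\vartheta\big)\qquad(|z|\ge6).$$
For $|z|\ge3$, the quantity $h^2\psi'^2+(E-v)\psi^2$ is nondecreasing in $|z|$, and $E-v\ge\frac14$. So $\psi$ and $h\psi'$ are bounded there. Gronwall's inequality gives $|\psi|\le Ce^{C_1/h}$ everywhere, with $C_1$ independent of $\Lambda$.

By Agmon's estimate, $\phi$ and $h\nabla\phi$ are $O(e^{-\sqrt{\Lambda-1}/h})$ in $L^2(\{|y|\ge4\})$. Fix $\Lambda\geq3$ with $\sqrt{\Lambda-1}>2C_1$.

Let $\chi(y)$ be a cutoff equal to $1$ for $|y|\le4$ and supported in $|y|<5$. Let $\kappa(z)$ be a cutoff equal to $1$ for $|z|\le3$ and supported in $|z|<5$. Put
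$$\Phi=\chi\phi\,\kappa\psi,\qquad r=\chi\phi\,[-h^2\partial_z^2,\kappa]\psi .$$
Then $r$ is real, even in $z$, and supported in $|z|\ge3$. The preceding bounds give
$$P\Phi=r+O(h^\infty),\qquad\|r\|\le Ch,\qquad(P\Phi,\Phi)=O(h).\tag{16}$$

### Step 3. Coupling to the plane wave

Put $a=(\Psi^0_\theta,r)$. By the symmetry $z\mapsto-z$, also $a=(\Psi^0_{-\theta},r)$. We show that $s$ can be chosen in the middle half of its interval so that
$$|a|\ge c_0h,\qquad c_0=\tfrac12\int\phi_D>0.\tag{17}$$

Take a real $\beta\in C_c^\infty(\{|y|<1\})$, and a cutoff $\kappa_1(z)$ equal to $1$ for $|z|\le11$ and supported in $|z|<12$. Since $\epsilon_0=O(h^2)$,
$$P_0\big(\beta(\kappa_1-\kappa)\psi\big)=\beta\,[-h^2\partial_z^2,\kappa_1-\kappa]\psi+O_\beta(h^2).$$
The left side pairs to zero with $\Psi^0_\theta$. Moreover,
$$[-h^2\partial_z^2,\kappa_1]\psi=-2h|\kappa_1'|\sin(k|z|+\vartheta)+O(h^2).$$
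With $X_\pm=(\Psi^0_\theta,\beta|\kappa_1'|e^{\pm ik|z|})$, it follows that
$$a=ih\big(e^{i\vartheta}X_+-e^{-i\vartheta}X_-\big)+O\big(h\|\chi\phi-\beta\|\big)+O_\beta(h^2).$$
The constant in the first error term does not depend on $\beta$.

The function $\beta|\kappa_1'|e^{-ik|z|}$ is an incoming packet, and $\Psi^0_\theta=e_\theta-\mathcal R_+V_0\Psi^0_\theta$. By Lemma 6(a) we may replace $\Psi^0_\theta$ by $e_\theta$ in $X_+$. This gives $X_+=\int\beta+O(h^\infty)$.

The numbers $X_\pm$ do not depend on $s$. For a suitable $\vartheta$ modulo $\pi$, the main term of $a$ has modulus $h(|X_+|+|X_-|)$. If $\beta$ is fixed close enough to $\phi_D$ in $L^2$, this gives (17).

It remains to see that this $\vartheta$ is attained. The Prüfer angle of the even solution at $z=6$ is continuous in $s$. By Sturm oscillation theory and the one-dimensional Weyl law, it equals
$$k\Big(\int_0^6(1-v)_+^{1/2}dz+o(1)\Big).$$
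The integral is strictly decreasing in $s$. So for large $k$, every $\vartheta$ modulo $\pi$ occurs in any fixed interval of values of $s$. Fix $s$ so that (17) holds.

Put $\zeta=(\mathcal R_0r,r)$. Then $|\zeta|\le Ch$. Stone's formula reads
$$\operatorname{Im}\zeta=\frac{(2\pi h)^{-d}}{4h}\int_{\mathbb S}|(\Psi^0_\omega,r)|^2d\omega .$$
Since $\nabla_\omega\Psi^0_\omega=O(h^{-2})$ in $L^2(B)$, (17) gives $|(\Psi^0_\omega,r)|\ge c_0h/2$ on a cap of radius comparable to $h^2$. Hence
$$C^{-1}h^{d+1}\le\operatorname{Im}\zeta\le Ch.\tag{18}$$

### Step 4. The well has exactly one resonant mode

Let $\mathcal B=\{|y|<6,\ |z|<2\}$ and $\mathcal W=\{|y|\le2,\ |z|\le\frac13\}$. On $\mathcal B\setminus\mathcal W$ we have $V\ge16/9$. So for compact $K\subset\mathcal B\setminus\mathcal W$, ellipticity gives
$$\|u\|_{L^2(K)}+\|h\nabla u\|_{L^2(K)}\le C\|Pu\|_{L^2(\mathcal B)}+O(h^\infty)\|u\|_{L^2(\mathcal B)}.\tag{19}$$
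Similarly $\Psi^0_\theta=O(h^\infty)$ on $\operatorname{supp}m$, because $V_0\ge2$ on $\mathcal B$. Note that $r=0$ on $\mathcal B$.

Let $\chi_0=\chi(y)\chi_1(z)$, where the cutoff $\chi_1$ equals $1$ near $[-\frac13,\frac13]$ and is supported in $|z|<\frac12$. Put $\ell=\|\chi_0\Phi\|$. We have
$$\Phi=\mathcal R_0\big(P\Phi-(V-V_0)\Phi\big).$$
By (16) and (19) this gives $\|\Phi\|\le C(1+\ell/h)$. On the other hand,
$$a=\big((V-V_0)\Psi^0_\theta,\Phi\big)+O(h^\infty)=O(h^\infty)(1+\|\Phi\|).$$
Comparing with (17), we obtain
$$1/\ell=O(h^\infty).\tag{20}$$

On $\operatorname{supp}\chi_0$, the operator $P$ coincides with
$$Q=-h^2\Delta+w(y)+\Omega^2z^2+s-1 .$$
The spectrum of $Q$ below $1$ consists of numbers $\epsilon_j+h\Omega(2l+1)+s-1$ with $l\ge0$.

By (19), the unit vector $\chi_0\Phi/\ell$ satisfies $Q(\chi_0\Phi/\ell)=O(h^\infty)$. It lies within $O(h^\infty)$ of the reducing subspace $\phi\otimes L^2(\mathbb R)$. So one eigenvalue with $j=0$ is $O(h^\infty)$. By (15) it is simple, and the rest of the spectrum has distance at least $h^{d+3}/2$ from zero.

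Let $\Phi_*$ be its real normalised eigenfunction. Then $(\chi_0\Phi,\Phi_*)\ne0$, and
$$\|u\|\le2h^{-d-3}\|Qu\|\qquad\text{whenever }(u,\Phi_*)=0.\tag{21}$$

### Step 5. Crossing the resonance

For $\tau\in[-1,1]$, define $t\in\mathbb R$ by $((P+tm)\Phi,\Phi)=\tau$. Put $\tilde P=P+tm$ and $\tilde V=V+tm$.

We have $(m\Phi,\Phi)\ge\ell^2$ and $\|m\Phi\|^2\le(m\Phi,\Phi)$. By (16), $|t|\le C/\ell^2$ and $\|tm\Phi\|\le C/\ell$. So by (20),
$$t=O(h^\infty),\qquad\tilde P\Phi=r+O(h^\infty).$$
The potential $\tilde V$ has parameters $(\Omega,s+t)$, which lie in the given rectangle.

Let $\Psi$ be the plane-wave solution for $\tilde V$. Write $\Psi=u+\lambda\Phi$, with $\lambda\in\mathbb C$ chosen so that $(\chi_0u,\Phi_*)=0$. Put $\mathcal N=|\lambda|+\|u\|_{L^2(B)}$. Then
$$Pu=-\lambda r+O(h^\infty)\mathcal N,$$
and the remainder is supported in $B$.

By (19), $Q\chi_0u=O(h^\infty)\mathcal N$. By (21), $\chi_0u=O(h^\infty)\mathcal N$. By (19) again,
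$$(\tilde V-V_0)u=O(h^\infty)\mathcal N.\tag{22}$$
Thus $P_0u=-\lambda r+O(h^\infty)\mathcal N$. Since $u-\Psi^0_\theta$ satisfies the radiation condition,
$$u=\Psi^0_\theta-\lambda\mathcal R_0r+O(h^\infty)\mathcal N\quad\text{in }L^2(B).$$
In particular $\mathcal N\le C(1+|\lambda|)$. Green's formula now gives
$$0=(\Psi,\tilde P\Phi)=(u,\tilde P\Phi)+\lambda\tau=a-\lambda\zeta+\lambda\tau+O(h^\infty)(1+|\lambda|).$$
By (18), $\lambda$ is polynomially bounded and
$$\lambda=\frac a{\zeta-\tau}+O(h^\infty).$$

The optical theorem states that $\sigma_{\tilde V}=-h^{-1}\operatorname{Im}(\tilde V\Psi,e_{-\theta})$. From $\Psi=\Psi^0_\theta-\mathcal R_0(\tilde V-V_0)\Psi$ and the symmetry of the kernel of $\mathcal R_0$,
$$(\tilde V\Psi,e_{-\theta})-(V_0\Psi^0_\theta,e_{-\theta})=\big((\tilde V-V_0)\Psi,\Psi^0_{-\theta}\big).$$
By (22) and $P_0\Psi^0_{-\theta}=0$, the right side equals
$$\lambda(\tilde P\Phi,\Psi^0_{-\theta})+O(h^\infty)=\lambda a+O(h^\infty).$$
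Therefore
$$\sigma_{\tilde V}(k)-\sigma_{V_0}(k)=-\frac1h\operatorname{Im}\frac{a^2}{\zeta-\tau}+O(h^\infty).$$

Take $\tau=\operatorname{Re}\zeta\pm\operatorname{Im}\zeta$. The two values of $a^2/(\zeta-\tau)$ have modulus $|a|^2/(\sqrt2\operatorname{Im}\zeta)$, and their arguments differ by $\pi/2$. So one of them has imaginary part of modulus at least $|a|^2/(2\operatorname{Im}\zeta)$. For this choice, (17) and (18) give
$$|\sigma_{\tilde V}(k)-\sigma_{V_0}(k)|\ge\frac{c_0^2}{2C}-O(h^\infty).$$
The constants do not depend on the rectangle. This proves the claim and Theorem 4. ∎

## References

[A] I. Alexandrova, *Structure of the semi-classical amplitude for general scattering relations*, Comm. PDE 30 (2005); arXiv:math/0407502.

[DG] J. J. Duistermaat, V. Guillemin, *The spectrum of positive elliptic operators and periodic bicharacteristics*, Invent. Math. 29 (1975).

[DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

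[GMR] C. Gérard, A. Martinez, D. Robert, *Breit–Wigner formulas for the scattering phase and the total scattering cross-section in the semi-classical limit*, Comm. Math. Phys. 121 (1989), 323–336.

[I] M. Ingremeau, *The semi-classical scattering matrix from the point of view of Gaussian states*, arXiv:1612.06783.

[L] E. L. Lakshtanov, *Semiclassical limit of the scattering cross section as a distribution*, arXiv:0709.2490.

[LSV] E. Lakshtanov, B. D. Sleeman, B. Vainberg, *High frequency scattering by a classically invisible body*, arXiv:1008.3469.

[LSW] D. Lafontaine, E. A. Spence, J. Wunsch, *For most frequencies, strong trapping has a weak effect in frequency-domain scattering*, Comm. Pure Appl. Math. 74 (2021); arXiv:1903.12172.

[M1] L. Michel, Asymptotic Analysis 32 (2002), 221–255.

[M2] L. Michel, *Semi-classical behavior of the scattering amplitude for trapping perturbations at fixed energy*, Canad. J. Math. 56 (2004), 794–824.

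[MF] V. P. Maslov, M. V. Fedoriuk, *Semi-Classical Approximation in Quantum Mechanics*, Reidel, 1981.

[NP] S. Nakamura, A. Pushnitski, *The spectrum of the scattering matrix near resonant energies in the semiclassical limit*, arXiv:1202.4702.

[RT1] D. Robert, H. Tamura, *Semi-classical estimates for resolvents and asymptotics for total scattering cross-sections*, Ann. Inst. H. Poincaré Phys. Théor. 46 (1987).

[RT2] D. Robert, H. Tamura, *Asymptotic behavior of scattering amplitudes in semi-classical and low energy limits*, Ann. Inst. Fourier 39 (1989), 155–192.

[V] B. R. Vainberg, *Quasiclassical approximation in stationary scattering problems*, Funct. Anal. Appl. 11 (1977).

[Y] K. Yajima, *The quasi-classical limit of scattering amplitude*: finite range potentials, Lecture Notes in Math. 1159 (1985), 242–263; $L^2$-approach for short range potentials, Japan. J. Math. 13 (1987).

[Ya] D. R. Yafaev, *Mathematical Scattering Theory: Analytic Theory*, AMS, 2010.

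[Z] M. Zworski, *Semiclassical Analysis*, AMS, 2012.
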